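\documentclass[12pt, reqno]{amsart}

\usepackage{a4, amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}

\title[Continuity of the density of states outer measure]{A commutator proof of the continuity of the density of states outer measure in the potential for Schr\"odinger operators on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
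Hislop and Marx gave a modulus of continuity, with respect to the potential, for the density of states outer measure (DOSoM) of a Schr\"odinger operator on an infinite graph. It is expressed through the volume growth of the graph. We give a short proof of their theorem from the spectral theorem and the Cauchy--Schwarz inequality. The idea is to insert into the trace an average of projections onto Krylov subspaces, which leaves the trace unchanged and almost commutes with the operator. The resulting bound has a smaller constant, and the growth function is replaced by its square root. The same estimate gives Lipschitz continuity on $\Z^d$ and $\frac12$-H\"older continuity on every graph of bounded degree, including the Bethe lattice.
\end{abstract}

\maketitle \thispagestyle{empty}

\tableofcontents

\section{Introduction}\label{sec:intro}

A Schr\"odinger operator with an arbitrary bounded potential need not have a density of states measure (DOSm). Bourgain and Klein \cite{BK} introduced a substitute that always exists, the density of states outer measure (DOSoM). Hislop and Marx \cite{HM3} carried the definition over to infinite graphs. Their main result, \cite[Theorem 3.2]{HM3}, states that the DOSoM depends continuously on the potential in the $\ell^\infty$-norm, with a modulus of continuity determined by the growth of balls. In this note we give a short, self-contained proof of a stronger form of that result, Theorem \ref{thm:main}.

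The argument in \cite{HM3} builds on \cite{HM1, HM2}. A Lipschitz test function is approximated by a Bernstein polynomial, with the sharp constant in the rate of convergence. This allows the potential to be modified outside a large ball. Inside the ball, the potential is changed one vertex at a time, and each step is controlled by an abstract Lipschitz property taken from \cite{HM2}.

We use none of these steps. Let $P$ be the projection onto a ball and let $A,B$ be the two Schr\"odinger operators. If $X$ is any operator with $XP=PX=P$, then
\begin{equation}\label{eq:identity}
P\big(f(A)-f(B)\big)P=P\big(f(A)X-Xf(B)\big)P .
\end{equation}
The Hilbert--Schmidt norm of the right side is controlled by that of $AX-XB$. We take for $X$ the average of the projections onto the first few Krylov subspaces generated by $A$ from the range of $P$. The theorem then follows by counting dimensions.

Two other approaches are known, and each covers part of the theorem. Shamis \cite{Sh} gave a short proof of the Lipschitz continuity of the DOSm in the single-site measure for random operators on $\Z^d$ by comparing eigenvalues in finite boxes. (In \cite{HM3} this result is also credited to Kachkovskiy.) Passing to finite boxes requires the boundary to be negligible, which fails on the Bethe lattice. Kachkovskiy also observed, see \cite[Appendix B]{HM3}, that an operator norm estimate of Aleksandrov and Peller \cite{AP} gives a modulus of order $\epsilon\log(1/\epsilon)$ regardless of the growth of the graph. On the Bethe lattice this is better than the bound obtained here. However, it rests on a considerably harder theorem, and it does not give the Lipschitz bound on $\Z^d$.

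Both of our tools have classical sources. Lemma \ref{lem:HS} is a known inequality, see Kittaneh \cite{Ki}, and is the simplest case of the double operator integrals of Birman and Solomyak. Lemma \ref{lem:cutoff} combines the block Lanczos tridiagonalization with the averaging that produces quasicentral approximate units in the work of Arveson \cite{Ar} and Voiculescu \cite{Vo}. We prove both lemmas in full. Our contribution is to notice that, joined by \eqref{eq:identity}, they give the whole theorem.

\subsection{Contents}

Section \ref{sec:setup} fixes the notation. The two lemmas and the main theorem are proved in section \ref{sec:main}. Section \ref{sec:appl} treats $\Z^d$, the Bethe lattice, and ergodic potentials. Appendix \ref{app:lip}, which is not used elsewhere, gives a second reason for avoiding the abstract Lipschitz property: as stated in \cite{HM3}, it fails for $3\times3$ matrices.

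\section{The set-up: graphs, Schr\"odinger operators, and the DOSoM}\label{sec:setup}

The setting is that of \cite[section 2]{HM3}.

\subsection{Graphs with a uniform growth function}

Let $\GG=(\VV,\mathcal{E})$ be an infinite, connected graph. We write $\Lambda_L(x)$ for the set of vertices at graph distance at most $L$ from $x$. The graph satisfies the \emph{uniform growth hypothesis} (UGH) if these balls are finite and there is a strictly increasing function $\gamma_\GG:[1,\infty)\to[1,\infty)$, called a \emph{uniform growth function}, with
\begin{equation}\label{eq:UGH}
\limsup_{L\to\infty}\ \sup_{x\in\VV}\frac{|\Lambda_{L+m}(x)|}{|\Lambda_L(x)|}\le\gamma_\GG(m),\qquad m\in\N .
\end{equation}

\subsection{Schr\"odinger operators}

The Laplacian on $\ell^2(\GG)$ is $(\Delta_\GG\psi)(x)=\sum_{y\sim x}\psi(y)$. As in \cite{HM3}, it is taken to be bounded, which means that the degrees are bounded, and $\rho_\GG:=\|\Delta_\GG\|$. We fix $C>0$ and set
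\[
R:=\rho_\GG+C .
\]
For a potential $V\in\ell^\infty(\GG;[-C,C])$, the operator $H_V:=\Delta_\GG+V$ is self-adjoint and $\|H_V\|\le R$.

\subsection{The density of states outer measure}

Let $P_L(x)$ be the orthogonal projection onto $\ell^2(\Lambda_L(x))$. For a real-valued $f\in\mathcal{C}([-R,R])$, put
\[
n^{(L)}_{V;x}(f):=\frac{1}{|\Lambda_L(x)|}\Tr\big(P_L(x)f(H_V)P_L(x)\big).
\]
The \emph{DOSoM} and the \emph{local DOSoM} at $x$ are the sublinear functionals
\begin{equation}\label{eq:DOSoM}
n_V^*(f):=\limsup_{L\to\infty}\ \sup_{x\in\VV}n^{(L)}_{V;x}(f),
\qquad
n_{V;x}^*(f):=\limsup_{L\to\infty}n^{(L)}_{V;x}(f).
\end{equation}
With $L_f$ denoting the Lipschitz constant of $f$ on $[-R,R]$, two such functionals are compared in the Fortet--Mourier pseudometric
\[
d_w(\mu^*,\nu^*):=\sup\big\{|\mu^*(f)-\nu^*(f)| \,:\, \|f\|_\infty+L_f\le1\big\}.
\]

\section{The modulus of continuity of the DOSoM}\label{sec:main}

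The two lemmas of this section hold on any separable Hilbert space. We denote by $\mathcal{S}_2$ the Hilbert space of Hilbert--Schmidt operators, with inner product $\Tr(Y^*Z)$ and norm $\|\cdot\|_2$.

\subsection{The Hilbert--Schmidt inequality}

\begin{lemma}\label{lem:HS}
Let $A,B$ be self-adjoint operators of norm at most $R$, and let $f$ be Lipschitz on $[-R,R]$. Then, for every $X\in\mathcal{S}_2$,
\[
\|f(A)X-Xf(B)\|_2\le L_f\,\|AX-XB\|_2 .
\]
\end{lemma}

\begin{proof}
The maps $\mathcal{A}:Y\mapsto AY$ and $\mathcal{B}:Y\mapsto YB$ are commuting self-adjoint operators on $\mathcal{S}_2$ of norm at most $R$. The identities $f(\mathcal{A})Y=f(A)Y$ and $f(\mathcal{B})Y=Yf(B)$ hold for polynomials, hence for all continuous $f$. If $\sigma$ is the joint spectral measure of $(\mathcal{A},\mathcal{B})$ in the vector $X$, the square of the asserted inequality reads
\[
\int|f(s)-f(s')|^2\,d\sigma(s,s')\le L_f^2\int|s-s'|^2\,d\sigma(s,s'),
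\]
and this holds already for the integrands.
\end{proof}

\subsection{The Krylov cut-off}

We need a cut-off that equals one on a ball and almost commutes with the operator. The obvious choice is a function of the distance to the ball, but its commutator lives on shells whose size may grow exponentially. We therefore replace the shells by the successive layers of the Krylov subspaces. No such layer has larger dimension than the space we start from.

\begin{lemma}\label{lem:cutoff}
Let $A$ be a self-adjoint operator of norm at most $R$, and let $P$ be an orthogonal projection of finite rank $r$. For $j\ge0$, let $Q_j$ be the orthogonal projection onto
\[
\KK_j:=\Ran P+A\Ran P+\dots+A^j\Ran P .
\]
Then, for every integer $m\ge0$, the operator $X:=\frac{1}{m+1}\sum_{j=0}^mQ_j$ satisfies
\[
XP=PX=P,\qquad \|X\|_2^2\le\dim\KK_m,\qquad \|[A,X]\|_2^2\le\frac{2R^2r}{m+1}.
\]
\end{lemma}

\begin{proof}
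The first two claims hold for each of $Q_0,\dots,Q_m$, hence for their average. For the third, let $E_j:=Q_j-Q_{j-1}$, where $\KK_{-1}:=\{0\}$ and $Q_{-1}:=0$. The $E_j$ are mutually orthogonal projections. They have rank at most $r$, since $\KK_j=\KK_{j-1}+A^j\Ran P$. The inclusions $A\KK_{j-1}\subseteq\KK_j$ and $A\KK_j\subseteq\KK_{j+1}$ give $(1-Q_j)AQ_j=E_{j+1}AE_j$. Subtracting the adjoint of this identity and averaging over $j$, we get
\[
[A,X]=\frac1{m+1}\sum_{j=0}^m\big(E_{j+1}AE_j-E_jAE_{j+1}\big).
\]
The $2(m+1)$ blocks in this sum are pairwise orthogonal in $\mathcal{S}_2$, and each has Hilbert--Schmidt norm at most $R\sqrt r$. The claim follows from Pythagoras' theorem.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $V,W\in\ell^\infty(\GG;[-C,C])$ and $\epsilon:=\|V-W\|_\infty>0$.
\begin{itemize}
\item[(i)] Without any growth hypothesis, $d_w(n_V^*,n_W^*)\le\sqrt{8R\epsilon}$. In particular, the map $V\mapsto n_V^*$ is continuous.
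\item[(ii)] If $\GG$ satisfies the UGH, then for every real $t\ge1$,
\begin{equation}\label{eq:main}
d_w(n_V^*,n_W^*)\le\frac{\sqrt2\,R}{\sqrt t}+\sqrt{\gamma_\GG(t)}\;\epsilon .
\end{equation}
In particular, for $\epsilon<1$ and every $\zeta>0$,
\begin{equation}\label{eq:HM}
d_w(n_V^*,n_W^*)\le\frac{\sqrt2\,(\rho_\GG+C)}{\sqrt{\gamma_\GG^{-1}(\epsilon^{-\zeta})}}+\epsilon^{1-\zeta/2}.
\end{equation}
\end{itemize}
The same bounds hold for $d_w(n_{V;x}^*,n_{W;x}^*)$, for every $x\in\VV$.
\end{theorem}

The bound in \cite[Theorem 3.2]{HM3} is \eqref{eq:HM} with $\sqrt2$ replaced by $2^{3/2}c_b$, where $c_b\approx1.09$, and with $\epsilon^{1-\zeta/2}$ replaced by $\epsilon^{1-\zeta}$. Both replacements increase the right side, so Theorem \ref{thm:main} contains that result.

\begin{proof}
Fix $x\in\VV$, $L\in\N$, an integer $m\ge0$, and $f$ with $L_f\le1$. Put $A=H_V$, $B=H_W$, $P=P_L(x)$, and $r=|\Lambda_L(x)|$, and take $X$ from Lemma \ref{lem:cutoff}. By \eqref{eq:identity}, the Cauchy--Schwarz inequality in $\mathcal{S}_2$, and Lemma \ref{lem:HS},
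\[
\big|\Tr\big(P(f(A)-f(B))P\big)\big|\le\sqrt r\,\|f(A)X-Xf(B)\|_2\le\sqrt r\,\|AX-XB\|_2 .
\]
Now $AX-XB=[A,X]+X(A-B)$ and $\|A-B\|=\epsilon$. Dividing by $r$ and using Lemma \ref{lem:cutoff}, we obtain
\begin{equation}\label{eq:key}
\big|n^{(L)}_{V;x}(f)-n^{(L)}_{W;x}(f)\big|\le\frac{\sqrt2\,R}{\sqrt{m+1}}+\epsilon\,\sqrt{\frac{\dim\KK_m}{r}} .
\end{equation}
Both $|n_V^*(f)-n_W^*(f)|$ and its local analogue are at most the $\limsup_L\sup_x$ of the left side. So it only remains to bound $\dim\KK_m$ and choose $m$.

For (i), use $\dim\KK_m\le(m+1)r$ and take $m+1=\lceil R/\epsilon\rceil$. Since $\epsilon\le2R$, we have $R/\epsilon\le m+1\le2R/\epsilon$, and each term on the right of \eqref{eq:key} is at most $\sqrt{2R\epsilon}$.

For (ii), note that $H_V$ enlarges supports by at most one step, so that $\dim\KK_m\le|\Lambda_{L+m}(x)|$. Taking $m=\lfloor t\rfloor$ and using \eqref{eq:UGH} gives \eqref{eq:main}. The choice $t=\gamma_\GG^{-1}(\epsilon^{-\zeta})$ gives \eqref{eq:HM}.
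\end{proof}

\begin{remarks}
\begin{itemize}
\item[(i)] As in \cite{HM3}, formula \eqref{eq:HM} presupposes that $\epsilon^{-\zeta}$ lies in the range of $\gamma_\GG$. It holds in all cases if we read $\gamma_\GG^{-1}(y)$ as $\sup\{t\ge1:\gamma_\GG(t)\le y\}$, with the value $1$ when this set is empty. Indeed, one applies \eqref{eq:main} to each $t$ in the set or, if there is none, \eqref{eq:key} with $m=0$.
\item[(ii)] We took $f$ real only so that the suprema and upper limits in \eqref{eq:DOSoM} make sense. The proof of \eqref{eq:key} applies unchanged to complex-valued $f$.
\end{itemize}
\end{remarks}

\section{Applications to deterministic and ergodic Schr\"odinger operators}\label{sec:appl}

\subsection{The lattice $\Z^d$ and the Bethe lattice}

\begin{corollary}\label{cor:det}
Let $V,W\in\ell^\infty(\GG;[-C,C])$.
\begin{itemize}
\item[(i)] If $\GG=\Z^d$, or more generally if the left side of \eqref{eq:UGH} equals $1$ for every $m$, then
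\[
d_w(n_V^*,n_W^*)\le\|V-W\|_\infty .
\]
\item[(ii)] If $\GG$ is the Bethe lattice with coordination number $k\ge3$, then
\[
d_w(n_V^*,n_W^*)\le\big(8(2\sqrt{k-1}+C)\big)^{1/2}\,\|V-W\|_\infty^{1/2}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
The hypothesis in (i) holds on $\Z^d$ because $|\Lambda_L(x)|$ is independent of $x$ and asymptotic to a constant multiple of $L^d$. Under this hypothesis, $\gamma_\GG(t)=t^\alpha$ is a uniform growth function for every $\alpha>0$. Let $\alpha\to0$ and then $t\to\infty$ in \eqref{eq:main}. Part (ii) is Theorem \ref{thm:main}(i) with $\rho_\GG=2\sqrt{k-1}$.
\end{proof}

Part (i) recovers \cite[Theorem 4.1]{HM3}. Part (ii) implies the $\frac12$-log-H\"older continuity of \cite[Theorem 4.4]{HM3}.

\subsection{Ergodic potentials}

In the framework of \cite[section 5.1]{HM3}, one has measure preserving maps $T_x$, $x\in\VV$, of a probability space $\Omega$. A sampling function $v\in L^\infty(\Omega;[-C,C])$ defines the potentials $V_\omega(x)=v(T_x\omega)$. By covariance, the DOSm $n_v(f):=\E\langle\delta_x,f(H_{V_\omega})\delta_x\rangle$ does not depend on $x$.

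\begin{corollary}\label{cor:erg}
For sampling functions $v,u\in L^\infty(\Omega;[-C,C])$, the bounds of Theorem \ref{thm:main} and Corollary \ref{cor:det} hold for $d_w(n_v,n_u)$, with $\|v-u\|_\infty$ in place of $\|V-W\|_\infty$.
\end{corollary}

\begin{proof}
Almost surely, the two potentials differ by at most $\|v-u\|_\infty$ at every vertex. Also, $n_v(f)=\E\,n^{(L)}_{V_\omega;x}(f)$ for all $x$ and $L$, and likewise for $u$. Our two bounds on $\dim\KK_m$ do not depend on $\omega$. We may therefore take expectations in \eqref{eq:key} and conclude as before.
\end{proof}

This recovers \cite[Theorems 5.1--5.3]{HM3}. The bound for independent potentials in terms of the $L^1$-distance of quantile functions, \cite[Theorem 5.4]{HM3}, is a separate statement that we do not treat here.

\appendix

\section{The abstract Lipschitz property}\label{app:lip}

Proposition 3.1 of \cite{HM3}, quoted there from \cite{HM2}, concerns a family $H_\lambda=H_0+\lambda T_1$, with $H_0$ self-adjoint and $T_1\ge0$ of trace class. It asserts, in particular, that
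\begin{equation}\label{eq:lip}
\big|\Tr\big(T_2(f(H_\lambda)-f(H_0))T_2\big)\big|\le\|T_2^2\|\,\|T_1\|_1\,L_f\,|\lambda|
\end{equation}
for every Hilbert--Schmidt operator $T_2\ge0$ and every compactly supported Lipschitz function $f$. Here $\|\cdot\|_1$ is the trace norm. If $T_2$ runs through the finite-rank projections, this amounts to a trace norm estimate for Lipschitz functions of operators. Such estimates have been known to fail since the work of Farforovskaya \cite{Fa}. The following example contradicts \eqref{eq:lip} directly.

\begin{example}
On $\C^3$, let $H_0=\operatorname{diag}(-1,0,1)$, and let $T_1$ be the rank-one projection whose entries all equal $\frac13$. Choose a real $f\in\mathcal{C}^1_c(\R)$ with $|f'|\le1$ such that $f(s)=s$ on $[-1,0]$ and $f(s)=\frac1{2\pi}\sin(2\pi s)$ on $[0,1]$. By the Daleckii--Krein formula \cite[Theorem V.3.3]{Bh}, the derivative of $f(H_\lambda)$ at $\lambda=0$ is the entrywise product of $T_1$ with the matrix of divided differences of $f$ at the points $-1,0,1$. This product is
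\[
D=\frac13\begin{pmatrix}1&1&1/2\\ 1&1&0\\ 1/2&0&1\end{pmatrix}.
\]
The unit vector $w=\frac13(2,-2,-1)$ satisfies $\langle w,Dw\rangle=-\frac1{27}$. If $T_2$ is the orthogonal projection onto $w^\perp$, then $\Tr(T_2DT_2)=\frac{28}{27}$. Thus the left side of \eqref{eq:lip} is $\frac{28}{27}|\lambda|+o(|\lambda|)$ as $\lambda\to0$, while the right side is $|\lambda|$.
\end{example}

The example concerns the abstract statement, and we make no claim about its specialization to Schr\"odinger operators. By Theorem \ref{thm:main}, the main result of \cite{HM3} holds independently of it.

\end{document}
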